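# Heat transport by prescribed circulating flows: an asymptotically exact law for arbitrary velocity profiles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the heat transport by a prescribed circulating flow in a square cell heated from below. We prove that the Nusselt number (Nu) is given by a formula involving one positive transfer operator. The relative error vanishes as a power of Nu, uniformly in the velocity profile, the Peclet number Pe and the normalized shear rate $\tilde\gamma$. Three boundary-layer integrals determine the formula to within 1.6%. When the shear dominates, Nu is asymptotic to $C_0(\int\sqrt{\text{wall shear}}\,dx)^{2/3}$ with $0.475<C_0<0.486$. Otherwise, Pe and $\tilde\gamma$ do not fix even the order of magnitude of Nu. Flows with a velocity plateau cross over to ${\rm Nu}\sim{\rm Pe}^{1/2}$, whereas the exponential flows of Ching and Pang cross over to ${\rm Nu}\simeq8{\rm Pe}^2/\tilde\gamma$.

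## I. Introduction

In Rayleigh-Bénard convection, a fluid in a closed cell carries heat from a hot bottom plate to a cold top plate. A central question is how Nu, the heat flux in units of its conductive value, depends on the Rayleigh number and the Prandtl number Pr. The theories of Shraiman and Siggia [1] and of Grossmann and Lohse [2] both need an estimate of the heat carried by the large-scale mean flow. This part of the question can be isolated by prescribing the flow.

Ching and Lo [3] found ${\rm Nu}\sim{\rm Pe}^{1/2}$ for a pure circulation and ${\rm Nu}\sim\tilde\gamma^{1/3}$ for a pure shear. Ching and Pang [4] then studied numerically two families of no-slip circulating flows. They found ${\rm Nu}\propto\tilde\gamma^{1/3}$ when the side-wall thermal layer is thinner than the viscous layer. For the opposite case, they derived an approximate crossover formula with two coefficients taken from their data. That formula tends to ${\rm Nu}\sim{\rm Pe}^{1/2}$ when ${\rm Pe}^{3/2}/\tilde\gamma\ll1$.

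Boundary-layer theory covers some limiting cases. The flux from a single plate in a shear flow is due to Lévêque and Lighthill [5]. Childress [6] formulated the recirculating layer of a cellular flow with slip, and Soward [7] solved it; see also Ref. [8]. Such layers also enter the formal theory of steady convection rolls [9]. Rigorous results [10] treat a fixed flow with nondegenerate saddles as its amplitude grows. Optimizing over all flows [11] is a different problem. As far as we know, none of these works controls the error for a no-slip cell or allows the velocity profile to change with Pe, as a crossover requires.

In this paper, we prove a law that does both. We formulate the problem in Sec. II. In Sec. III we state the results and then derive them. Their bearing on turbulent convection is discussed in Sec. IV, and Sec. V is a summary. All numerical values that we obtain come from closed-form expressions.

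## II. The Problem

We take the cell size, the thermal diffusivity and the applied temperature difference to be 1. In the unit square,

$$\vec u\cdot\nabla T=\nabla^2T,\qquad T(x,0)=1,\quad T(x,1)=0,\quad T_x(0,y)=T_x(1,y)=0,\tag{1}$$

and ${\rm Nu}=-\int_0^1T_y(x,0)\,dx$.

The velocity is $\vec u=(\psi_y,-\psi_x)$ with $\psi=\Psi(s(x,y))$ and $\Psi(0)=0$. The function $s$ labels each streamline by its height above the middle of the bottom wall, so that $s(\frac12,y)=y$ for $y\le\frac12$. It is Lipschitz, vanishes on the walls and is invariant under the symmetries of the square.

The profile $U=\Psi'$ is *any* bounded positive function. As in Ref. [4], ${\rm Pe}=\max U$ and $\tilde\gamma=U'(0)$ when these exist.

Write $\hat x=\min(x,1-x)$. We assume that $s$ is $C^2$ in the bottom triangle $0<y<\hat x$. There we use $(x,s)$ as coordinates and set $a(x,s)=s_y$. Since $u_x=aU$, $a$ is the horizontal velocity on a streamline relative to its value at $x=\frac12$.

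The flow is of *class* $m\geq 1$ if, in the left half of the triangle,

$$s_y>0,\qquad0\le s_x\le s_y,\qquad\partial_xa\ge0,\qquad\text{and}\quad x\,\partial_xa\le ma\ \text{ where }y\le x/2.\tag{2}$$

Here $\partial_xa$ is taken at fixed $s$. These conditions concern only the shape of the streamlines. Square streamlines, for example, have $a\equiv1$.

The flows of Ref. [4] are $\psi=f(x)f(y)$ with

$$f\propto x^2(1-x)^2(x+\beta)(1-x+\beta)\qquad\text{or}\qquad f\propto(1-e^{-kx})^2(1-e^{-k(1-x)})^2.\tag{3}$$

All of them are of class 6, as is the limiting case $f\propto x^2(1-x)^2$. To see this, note that $h=f'/f$ is positive and decreasing on $(0,\frac12)$, and that

$$s_x/s_y=h(x)/h(y),\qquad a=h(y)/h(s),\qquad\partial_x\ln a=h(x)|h'(y)|/h(y)^2 .$$

Only the last condition in (2) remains. Let $y\le x/2\le\frac14$.

- For the algebraic family, $xh(x)\le3$, $h(y)\ge4/(3y)$ and $|h'(y)|\le10/(3y^2)$. Hence $x\partial_x\ln a\le45/8$.
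- For the exponential family, $h(y)=2k[n(ky)-n(k-ky)]$ with $n(t)=1/(e^t-1)$. Since $n(k-ky)\le n(ky)/3$, we get $|h'(y)|/h(y)^2\le\frac32e^{ky}$. Hence

$$x\,\partial_x\ln a\le\frac{3(kx/2)}{\sinh(kx/2)}\le3.\tag{4}$$

We compare Eq. (1) with a *wall model*, which keeps only the diffusion normal to the wall:

$$\tilde U(s)\,v_x=(\tilde a(x,s)\,v_s)_s,\qquad0<x<1,\quad0<s<b,\qquad v_s(x,b)=0.\tag{5}$$

Here $\tilde U$ is positive and bounded. The coefficient $\tilde a>0$ is symmetric about $x=\frac12$, equals 1 there, and obeys $0\le x\partial_x\tilde a\le m\tilde a$ for $x<\frac12$.

The wall model *of a flow* has $b=\frac14$ and $\tilde U=U$. Its coefficient $\tilde a$ equals $a$ in the wedge $y\le\hat x/2$ and is held constant along each streamline outside the wedge.

Let $\langle v,w\rangle=\int_0^bvw\,\tilde U\,ds$, with norm $\|\cdot\|$. Let $A_\epsilon$ and $B_\epsilon$ map $v(\epsilon,\cdot)$ to $v(1-\epsilon,\cdot)$ under the wall conditions $v(x,0)=0$ and $v_s(x,0)=0$ respectively. We show below that as $\epsilon\to0$ they converge in norm to self-adjoint operators with $0\le A,B\le1$. We define

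$$K=B^{1/2}AB^{1/2},\qquad\mathcal N=\Big\langle1,\frac{1-K}{1+K}\,1\Big\rangle.\tag{6}$$

Throughout, $C$ denotes constants that depend only on $m$.

## III. Results and Discussions

**Theorem 1.** *For every flow of class $m$, with $\mathcal N$ computed from its wall model,*

$$|{\rm Nu}-\mathcal N|\le C\,(1+\mathcal N)^{1-1/(4m+8)}.\tag{7}$$

The constant does not depend on $U$. In particular, one constant serves for all the flows (3), whatever their amplitude, $\beta$ or $k$.

To evaluate $\mathcal N$, let $g=(1-A)1$. This is the temperature of initially cold fluid after one passage along a hot plate. Set

$$J_0=\langle1,g\rangle,\qquad J_1=\langle g,Bg\rangle,\qquad J_2=\langle Bg,ABg\rangle,\qquad r_i=J_i/J_0 .$$

**Theorem 2.** *For every wall model, $\mathcal N=\sum_{n\ge1}2^{-n}\langle1,(1-AB)^n1\rangle$. The terms are nonnegative, and the remainder after $n$ terms is at most $2^{-n}J_0$. Moreover,*

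$$\frac12\le\frac12+\frac{r_1^2}{2(r_1+r_2)}\le\frac{\mathcal N}{J_0}\le1-\frac{(1-r_1)^2}{2-2r_1-r_2}\le1.\tag{8}$$

*The ratio of the two inner bounds never exceeds $33/32$.*

The midpoint of these bounds thus gives $\mathcal N$ to within 1.6% for every flow. The integrals become explicit when $a$ does not vary across the thermal layer.

**Theorem 3.** *Consider a sequence of flows of class $m$ and of lengths $\lambda\to0$. Suppose that $\lambda^2U(\lambda S)\to\hat U(S)$ in $L^1$ on bounded intervals, with $\hat U$ positive and locally bounded. Suppose also that $a(x,\lambda S)\to\hat a(x)$ uniformly on compact subsets of $(0,1)\times[0,\infty)$.*

*Then $\lambda\,{\rm Nu}$ converges to a positive number $\mathcal N[\hat U,\tau]$ that depends only on $\hat U$ and $\tau=\int_0^1\hat a\,dx$. This number obeys (8) with*

$$J_0=\int_0^\tau q\,dt,\qquad J_1=\int_0^\tau\!\!\int_0^\tau q(t)q(t')\,G(3\tau-t-t')\,dt\,dt',$$
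$$J_2=-\int_0^{2\tau}\!\!\int_0^{2\tau}w(t)w(t')\,q'(5\tau-t-t')\,dt\,dt',\qquad w(t)=\int_0^{\min(t,\tau)}q(t')G(t-t')\,dt'.\tag{9}$$

*Here $q$ and $G$ have the Laplace transforms $Y(p)/p$ and $1/Y(p)$, where $Y(p)=-v'(0)/v(0)$ for the bounded solution of $v''=p\hat Uv$ on $S>0$.*

*For a linear shear,*

$$\mathcal N[S,\tau]=C_0\,\tau^{2/3},\qquad0.475<C_0<0.486.\tag{10}$$

For a fixed shape $f$ in (3) and growing amplitude, we take $\lambda=\tilde\gamma^{-1/3}$. Then $\hat U=S$ and $\hat a=\sqrt{f(x)/f(1/2)}$, so

$${\rm Nu}\simeq C_0\,\tilde\gamma^{1/3}\Big(\int_0^1\sqrt{f(x)/f(1/2)}\,dx\Big)^{2/3}.\tag{11}$$

Here $\simeq$ means that the ratio tends to 1. Equation (11) proves the one-third law of Ref. [4] and supplies its coefficient. For $f\propto x^2(1-x)^2$ we have $\tau=\frac23$, and the coefficient lies between 0.362 and 0.371. Ching and Pang computed about 0.36 for their thickest viscous layers.

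Their crossover formula was based on the profile $U=\min(\tilde\gamma s,{\rm Pe})$, which is a shear layer followed by a plateau. We can realize this profile with square streamlines. With $\lambda={\rm Pe}^{-1/2}$, Theorem 3 gives the exact crossover as ${\rm Pe}\to\infty$:

$${\rm Nu}\simeq{\rm Pe}^{1/2}F(\xi),\qquad\xi={\rm Pe}^{3/2}/\tilde\gamma,\qquad F(\xi)=\mathcal N[\min(S/\xi,1),1].\tag{12}$$

In this case $v$ is the combination of Airy functions of $(p/\xi)^{1/3}S$ that satisfies $v'=-\sqrt p\,v$ at $S=\xi$. The function $F$ is continuous on $[0,\infty)$, and $F(\xi)\simeq C_0\xi^{-1/3}$ for large $\xi$. At $\xi=0$ we recover Childress's problem, for which Soward's solution [7] gives $F(0)\approx0.753$.

The exponential flows in (3) have no plateau. For large $k$ they are wall jets with a finite flux $\Psi_0=\max\psi$, and they behave differently.

**Theorem 4.** *Let $\mathcal G(z)=\mathcal N[2z(e^{-S}-e^{-2S}),1]$. Then $\mathcal G$ is continuous, $\mathcal G(z)\simeq z$ as $z\to0$, and $\mathcal G(z)\simeq C_0(2z)^{1/3}$ as $z\to\infty$. For the exponential flows, as $k\to\infty$,*

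$${\rm Nu}\simeq\sqrt{1+k^2\,\mathcal G(\Psi_0/k)^2}\qquad\text{uniformly in }0<\Psi_0<\infty.\tag{13}$$

For these flows ${\rm Pe}\simeq\Psi_0k/2$ and $\tilde\gamma\simeq2\Psi_0k^2$, so $\Psi_0/k\simeq32\xi^2$. When $\xi\to0$ and $\Psi_0\to\infty$,

$${\rm Nu}\simeq\Psi_0\simeq8{\rm Pe}^2/\tilde\gamma=8\xi\,{\rm Pe}^{1/2}.\tag{14}$$

The ${\rm Pe}^{1/2}$ limit proposed in Ref. [4] therefore holds for a plateau but fails for the exponential flows of that paper. By (12) and (14), two flows with the same Pe and $\tilde\gamma$ can have Nusselt numbers in an arbitrarily large ratio.

We now derive these results.

**Properties of the wall model.** Put $E_x(v,w)=\int_0^b\tilde a\,v_sw_s\,ds$ and $E_x(v)=E_x(v,v)$. These forms are symmetric and locally Lipschitz in $x$. Equation (5) is therefore well posed and obeys the maximum principle. Its solutions satisfy [12], for almost every $x$,

$$\frac d{dx}\|v\|^2=-2E_x(v),\qquad\frac d{dx}E_x(v)=-2\|v_x\|^2+\int_0^b\tilde a_xv_s^2\,ds .$$

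For $x>\frac12$ we have $\tilde a_x\le0$, so $E_x(v)$ is nonincreasing. Thus

$$E_x(v(x))+2\int_{3/4}^x\|v_x\|^2\,dx'\le4\int_{1/2}^{3/4}E_{x'}(v)\,dx'\qquad(x\ge\tfrac34).\tag{15}$$

For either wall condition, let $W_\epsilon$ be the propagator from $\frac12$ to $1-\epsilon$, with $\epsilon\le\frac14$. By (15), $\|W_\epsilon-W_{\epsilon'}\|\le\sqrt\epsilon$ for $\epsilon'<\epsilon$. Since $\tilde a$ is symmetric, the propagator from $\epsilon$ to $\frac12$ is $W_\epsilon^*$.

Hence $A_\epsilon$ and $B_\epsilon$ have the form $W_\epsilon W_\epsilon^*$. They are self-adjoint, lie between 0 and 1, and converge in norm. Also $B_\epsilon1=1$, and Poincaré's inequality gives $\|A_\epsilon\|<1$. We write $\mathcal N_\epsilon$ for (6) built from $A_\epsilon$ and $B_\epsilon$, so that $\mathcal N_\epsilon\to\mathcal N$.

**Proof of Theorem 2.** Let $\mu$ be the spectral measure of $K$ for the vector $(1-K)^{1/2}1$. It is supported in $[0,1]$. Since $B^{1/2}1=1$, we have $(1-K)1=B^{1/2}g$. Therefore

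$$\mathcal N=\int\frac{d\mu}{1+t},\qquad J_0=\int d\mu,\qquad J_1=\int(1-t)\,d\mu,\qquad J_2=\int t(1-t)\,d\mu .$$

Expanding $1/(1+t)$ in powers of $(1-t)/2$ gives the series and its remainder, because $\langle1,K^n1\rangle=\langle1,(AB)^n1\rangle$.

Next write

$$\frac1{1+t}=\frac12+\frac{1-t}{2(1+t)}=1-\frac t{1+t}.$$

The Cauchy-Schwarz inequality $\int\frac{d\nu}{1+t}\ge(\int d\nu)^2/\int(1+t)\,d\nu$, applied to $d\nu=(1-t)\,d\mu$ and to $d\nu=t\,d\mu$, gives (8).

Finally, put $r=r_1$ and $r_2=r(1-r)d$. Cauchy-Schwarz shows that $0\le d\le1$. The gap between the bounds, divided by the lower one, is

$$\frac{r(1-r)\,d(1-d)}{(2-rd)\,[1+r+(1-r)d]}.$$

The numerator is at most $1/16$ and the denominator is at least 2. ∎

**The size of $\mathcal N$.** Define the thermal thickness $\delta<b$ by $\delta\int_0^\delta\tilde U\,ds=1$, and put $H=1/\delta$. The function $e(s)=(1-s/\delta)_+$ satisfies $\|e\|^2\le H$ and $E_x(e)\le H$.

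Let $v$ solve (5) with $v(x,0)=0$ and $v(\epsilon,\cdot)=1$. Then

$$J_{0,\epsilon}:=\langle1,(1-A_\epsilon)1\rangle=\|1\|^2-\|v(\tfrac12)\|^2=2\int_\epsilon^{1/2}E_x(v)\,dx .$$

Testing (5) with $v-1+e$ gives $\frac d{dx}\|v-1+e\|^2\le H-E_x(v)$. Hence $J_{0,\epsilon}\le3H$.

For $\frac14\le x\le\frac12$ we have $\tilde a\ge2^{-m}$, and so

$$H=\int_0^\delta\tilde U(1-v^2)\,ds+\int_0^\delta\tilde Uv^2\,ds\le J_{0,\epsilon}+2^mE_x(v).$$

Averaging over these $x$ gives $H\le(1+2^{m+1})J_{0,\epsilon}$. The outer bounds in (8), which hold equally for $\mathcal N_\epsilon$, now yield

$$H/C\le\mathcal N_\epsilon\le3H,\qquad H/C\le\mathcal N\le3H.\tag{16}$$

**The recirculating solution.** Let $\theta=2T-1$, which changes sign under a half turn of the cell. On each wall, let $x$ denote the distance along the wall in the direction of the flow.

The model counterpart of $\theta$ consists of two solutions of (5) on $[\epsilon,1-\epsilon]$:

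- On the bottom wall, $v^b$ has $v^b(x,0)=1$ and evolves from a profile $\zeta_-$ to a profile $\zeta_+$.
- On the right wall, $v^r$ has $v^r_s(x,0)=0$ and evolves from $\zeta_+$ to $-\zeta_-$.

These requirements amount to $\zeta_-=-B_\epsilon\zeta_+$ and $\zeta_+=1-A_\epsilon(1+B_\epsilon\zeta_+)$. The last map is a strict contraction that preserves $|\zeta|\le1$. So the solution exists, is unique and is bounded by 1.

Applying $B_\epsilon^{1/2}$ to the equation for $\zeta_+$ shows that $\langle1,\zeta_\pm\rangle=\pm\mathcal N_\epsilon$. We add the energy identities for $v^b-1$ and $v^r$, and then use (15) and (16). This gives

$$\int_\epsilon^{1-\epsilon}[E_x(v^b)+E_x(v^r)]\,dx=2\mathcal N_\epsilon\le6H,\qquad E_{1-\epsilon}(\zeta_\pm)+\int_{3/4}^{1-\epsilon}\|v^b_x\|^2dx\le CH.\tag{17}$$

Our test function will be the mirror image of this solution. We set $\Phi(x)=v^b(1-x)$ on the bottom wall and $\Phi(x)=-v^r(1-x)$ on the right wall, with opposite signs on the other two walls. We continue $\Phi$ as a constant in $x$ for $\hat x<\epsilon$.

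Then $\Phi$ solves the adjoint equation $-\tilde U\Phi_x=(\tilde a\Phi_s)_s$ for $\hat x>\epsilon$. Its profiles on the two sides of each corner agree. On the bottom wall $\Phi(x,0)=1$, except at the downstream end $x\ge1-\epsilon$, where $\Phi=\zeta_-$.

**Lemma 1.** $|\mathcal N_\epsilon-\mathcal N|\le C\sqrt\epsilon\,H$.

*Proof.* Let $v$ be the recirculating solution for some $\epsilon'<\epsilon$. Follow $\langle v-1,\Phi-1\rangle$ along the bottom wall and $\langle v,\Phi\rangle$ along the right wall. Their total changes add up to $2(\mathcal N_\epsilon-\mathcal N_{\epsilon'})$. Both quantities are constant for $\hat x>\epsilon$.

On three of the four end intervals $\epsilon'<\hat x<\epsilon$, the derivative is $-E_x(v,\Phi)$. At the downstream end of the bottom wall it is

$$-E_x(v,\Phi-ce)+c\langle v_x,e\rangle,\qquad c=\zeta_-(0)-1 .$$

On these intervals $E_x(\Phi)\le E_{1-\epsilon}(\zeta_\pm)\le CH$. By (17) and Cauchy-Schwarz, each interval contributes at most $C\sqrt\epsilon\,H$. Now let $\epsilon'\to0$. ∎

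The main step compares the true flow with any wall model close to it.

**Lemma 2.** *Take a flow of class $m$ and a wall model with thickness $\delta$. Suppose that $\epsilon\le\frac1{20}$, $\delta\le\epsilon^{m+2}$ and $s_*:=\delta/\sqrt\epsilon\le b$. Suppose also that*

$$\eta:=\delta\int_0^{s_*}|U-\tilde U|\,ds+\sup_{s\le s_*,\ \hat x\ge\epsilon/2}|a/\tilde a-1|\le\tfrac12 .$$

*Then $|{\rm Nu}-\mathcal N|\le CH(\epsilon^{1/4}+\eta\,\epsilon^{-5/4})$.*

*Proof. Step 1: the streamlines.* In the wedge, (2) gives $(2\hat x)^m\le a\le1$. The height of a streamline is $y(x,s)=\int_0^sds'/a$.

By continuity from $x=\frac12$, the streamlines with $s\le s_*$ stay in the wedge for all $\hat x\ge\epsilon/2$. Indeed, in that range

$$y\le s_*\epsilon^{-m}\le\epsilon^{3/2}<\epsilon/4,\qquad|s_x/s_y|=|\partial_xy|\le my/\hat x\le C\sqrt\epsilon.\tag{18}$$

These streamlines therefore cross the diagonals only where $\hat x<\epsilon/2$.

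*Step 2: bounds on the true solution.* Since $\vec u$ is bounded, $\theta$ is $C^1$ up to the walls. By the maximum principle, $|\theta|\le1$ and the wall flux $j(x)=-\theta_y(x,0)$ is nonnegative. Also $\int j\,dx=2{\rm Nu}$ and $\int|\nabla\theta|^2=4{\rm Nu}$.

At every height, ${\rm Nu}=\int_0^1(u_yT-T_y)\,dx$. For $y\le\frac12$, the positive part of $u_y$ has integral $\Psi(y)$. Averaging over $0<y<\delta$ gives

$${\rm Nu}\le\Psi(\delta)+1/\delta\le3H.\tag{19}$$

For every $\phi\in H^1$, integration by parts gives

$$I(\phi):=\int(\nabla\theta\cdot\nabla\phi-\theta\,\vec u\cdot\nabla\phi)=\int_0^1[\phi(x,0)-\phi(1-x,1)]\,j(x)\,dx.\tag{20}$$

We next show that little heat enters near the downstream corner. Choose $x_1\in(\frac12,\frac34)$ with $\int\theta_y^2(x_1,y)\,dy\le CH$. Then $1-\theta(x_1,y)\le C\sqrt{y/\delta}$.

In the rectangle $x_1<x<1$, $0<y<\delta$ we have $u_y\ge0$. So $\sqrt{y+y_0}$ is a supersolution of (1) there for every $y_0>0$, and it satisfies the insulating condition at $x=1$. Comparison, followed by $y_0\to0$, gives $1-\theta\le C\sqrt{y/\delta}$ throughout the rectangle.

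Apply (20) to

$$\phi_0=\omega(x)\big(1-y/(\delta\sqrt\epsilon)\big)_+,$$

where $\omega$ rises linearly from 0 at $1-3\epsilon$ to 1 at $1-2\epsilon$ and is constant elsewhere. Since $\int\vec u\cdot\nabla\phi_0=0$, we may replace $\theta$ by $\theta-1$ in $I(\phi_0)$.

We have $\int|\nabla\phi_0|^2\le C\sqrt\epsilon H$. On the support of $\phi_0$, $1-\theta\le C\epsilon^{1/4}$. Because $\psi$ is monotone in each variable there, $\int|\vec u\cdot\nabla\phi_0|\le2\Psi(\delta)$. Hence

$$\int_{1-2\epsilon}^1j\,dx\le C\epsilon^{1/4}H.\tag{21}$$

*Step 3: the test function.* Let $\rho_\sigma\ge0$ be a standard mollifier supported in $[-\sigma,\sigma]$, with $\sigma=\epsilon^{5/4}<\epsilon/2$. In each of the four triangles define

$$\phi=\chi(s)\,\bar\Phi(x,s),\qquad\bar\Phi=\rho_\sigma*\Phi,\qquad\chi=(1-s/s_*)_+ .$$

The convolution is in $x$ at fixed $s$. For $\hat x\le\epsilon/2$, $\phi$ depends on $s$ alone. By Step 1, the four pieces therefore join continuously.

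Put $Q=\rho_\sigma*(\mathbf 1_{\hat x>\epsilon}\,\tilde a\Phi_s)$. Let $\|Z\|_a^2=\iint aZ^2\,dx\,ds$, taken over the part of a triangle where $s\le s_*$. Since $dx\,dy=dx\,ds/a$ and $\theta_y=a\theta_s$, we have $\|\theta_s\|_a\le C\sqrt H$. We claim that also

$$\|\chi_s\|_a\le\epsilon^{1/4}\sqrt H,\qquad\|\bar\Phi_s\|_a\le C\sqrt H,\qquad\|\bar\Phi_s-Q/a\|_a\le C(\eta+\epsilon^{1/4})\sqrt H.\tag{22}$$

The first bound follows from $a\le1$. For the other two, split the convolution according to the source point $x'$.

- If $\hat x'>\epsilon$ and $|x-x'|\le\sigma$, then $a(x,s)\le C\tilde a(x',s)$ and $|1-\tilde a(x',s)/a(x,s)|\le C(\eta+\sigma/\epsilon)$. The first relation in (17) then applies.
- If $\hat x'\le\epsilon$, then $\Phi$ is one of the profiles $\pm\zeta_\pm$ and $\hat x\le\epsilon+\sigma$. There $a(x,s)\le C\tilde a(\epsilon,s)$, because $a$ decreases towards the corner. By the second relation in (17), this part contributes at most $C\epsilon H$ to the squared norms.

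This proves (22).

The derivative of $\phi$ along the wall, at fixed $y$, is

$$\partial_x\phi|_y=\chi\bar\Phi_x+(s_x/s_y)\,\phi_y .$$

The first term is at most $C/\sigma$, and it is supported on an area of at most $s_*\epsilon^{-m}\le\epsilon^{m+7/2}H$. For the second term we use (18) where $\hat x\ge\epsilon/2$. Where $\hat x<\epsilon/2$ we use $|s_x/s_y|\le1$ and the corner bound just obtained. Altogether,

$$\iint(\partial_x\phi|_y)^2\,dx\,dy\le C\epsilon H.\tag{23}$$

In particular, $\phi\in H^1$.

*Step 4: two evaluations of $I(\phi)$.* The function $\phi$ changes sign under a half turn, satisfies $|\phi|\le1$, and equals 1 on the bottom wall for $x\le1-2\epsilon$. So (20) and (21) give

$$I(\phi)=4{\rm Nu}+O(\epsilon^{1/4}H).\tag{24}$$

On the other hand, $\vec u\cdot\nabla=aU\partial_x$ at fixed $s$. Summing over the four triangles and using (23),

$$I(\phi)=\sum\iint\big[a\theta_s(\chi\bar\Phi)_s-U\chi\theta\,\bar\Phi_x\big]dx\,ds+O(\sqrt\epsilon H).\tag{25}$$

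Mollifying the adjoint equation gives $\int_0^b(Qw_s-\tilde U\bar\Phi_xw)\,ds=0$ for every $w\in H^1(0,b)$. On the bottom and top walls, $w$ must in addition vanish at $s=0$.

We take $w=\chi\theta$ on the side walls and $w=\chi\theta\mp1$ on the bottom and top walls, and integrate over $x$. The side walls contribute zero. The bottom wall contributes $-\iint\tilde U\bar\Phi_x=\langle1,\zeta_+-\zeta_-\rangle=2\mathcal N_\epsilon$, and the top wall contributes the same. Thus

$$4\mathcal N_\epsilon=\sum\iint\big[Q(\chi\theta)_s-\tilde U\chi\theta\,\bar\Phi_x\big]dx\,ds.\tag{26}$$

The integrands of (25) and (26) differ by

$$\chi\theta_s(a\bar\Phi_s-Q)+\chi_s(a\theta_s\bar\Phi-\theta Q)-(U-\tilde U)\chi\theta\,\bar\Phi_x .$$

By (22), the first two terms integrate to $O((\eta+\epsilon^{1/4})H)$. The third integrates to $O(\eta H/\sigma)$. Combining this with (24) and Lemma 1 completes the proof. ∎

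**Proof of Theorem 1.** Use the wall model of the flow, and put $\delta_0=20^{-(m+2)}$.

If $\delta_0\Psi(\delta_0)\ge1$, then $\delta\le\delta_0$, and we take $\epsilon=\delta^{1/(m+2)}$. Step 1 shows that $\eta=0$. Lemma 2 and (16) then give (7).

Otherwise, the upper bounds in (16) and (19) hold with $\delta_0$ in place of $\delta$. Both Nu and $\mathcal N$ are then at most $C$, and (7) holds trivially. ∎

**Proof of Theorem 3.** Let $\mathcal N^{(b)}$ and $\hat\delta$ be the value of (6) and the thickness for the model $(\hat U,\hat a)$ on $(0,b)$. Rescaling $s=\lambda S$ gives a model with value $\mathcal N^{(b)}/\lambda$ and thickness $\lambda\hat\delta$.

For fixed $\epsilon$ and $b\ge\hat\delta/\sqrt\epsilon$, we have $\eta\to0$ along the sequence. Lemma 2 therefore gives

$$\limsup|\lambda{\rm Nu}-\mathcal N^{(b)}|\le C\epsilon^{1/4}/\hat\delta .$$

Since $\epsilon$ is arbitrary, $\lambda{\rm Nu}$ converges, and its limit is $\lim_{b\to\infty}\mathcal N^{(b)}$. The limit is positive by (16).

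In the time variable $t=\int\hat a\,dx$ the model is autonomous. Hence $A=e^{-\tau L_D}$ and $B=e^{-\tau L_N}$, where $L_D$ and $L_N$ denote $-\hat U^{-1}\partial_S^2$ with the two wall conditions.

For finite $b$, let $q(t)=\langle1,L_De^{-tL_D}1\rangle$ be the flux from a wall suddenly raised to temperature 1. Let $G(t)$ be the heat kernel of $L_N$ at the wall. Their Laplace transforms are $Y_b/p$ and $1/Y_b$, where

$$Y_b(p)=\min_{v(0)=1}\int_0^b(v'^2+p\hat Uv^2)\,dS .$$

The profile $g$ results from injecting the flux $q$ through an insulated wall during $(0,\tau)$. This gives $J_0$ and $J_1$ in (9). The profile $Bg$ results from imposing the wall temperature $w$ during $(0,2\tau)$, that is,

$$Bg=\int_0^{2\tau}w(t)\,L_De^{-(2\tau-t)L_D}1\,dt .$$

This gives $J_2$.

As $b\to\infty$, $Y_b$ increases to $Y$. The functions $q$ and $G$ are completely monotone. So the continuity theorem for Laplace transforms gives weak convergence of $q\,dt$, and locally uniform convergence of $q$, $q'$ and $G$ on $t>0$. Since $0\le w\le1$, the three integrals converge.

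For $\hat U=S$, scaling gives the factor $\tau^{2/3}$ in (10), so we set $\tau=1$. Here $v={\rm Ai}(p^{1/3}S)$ and $Y=cp^{1/3}$ with $c=3^{1/3}\Gamma(\frac23)/\Gamma(\frac13)$. Therefore

$$q=\frac{c\,t^{-1/3}}{\Gamma(2/3)},\qquad G=\frac{t^{-2/3}}{c\,\Gamma(1/3)},\qquad J_0=\frac{3^{4/3}}{2\Gamma(1/3)}\approx0.80755 .$$

The ratio $r_1$ equals $\frac{\sqrt3}{2\pi}\cdot\frac23\int_0^1\!\int_0^1(tt')^{-1/3}(3-t-t')^{-2/3}\,dt\,dt'$. The double integral is homogeneous of degree $\frac23$ in its two upper limits and the constant 3. Euler's identity, followed by the substitution $t=2z/(1+z)$, gives

$$r_1=\frac{\sqrt3}{2\pi}\int_0^1z^{-1/3}\Big[\frac2{1+z}-\frac3{3+z}\Big]dz=\frac{\sqrt3}{2\pi}\Big[\frac{2\pi}{\sqrt3}-2\ln2-\sum_{n\ge0}\frac{(-1/3)^n}{n+2/3}\Big]\approx0.25021 .$$

Next,

$$r_2=\frac29\int_0^2\!\!\int_0^2w(t)w(t')(5-t-t')^{-4/3}\,dt\,dt' .$$

The function $w$ equals 1 on $(0,1)$ and decreases on $(1,2)$. Its integral over $(1,2)$ is

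$$\rho=\frac{3\sqrt3}{2\pi}\int_0^1t^{-1/3}(2-t)^{1/3}dt-1=\frac{\sqrt3}\pi\Big(\frac32-\ln2\Big)\approx0.44484 .$$

The kernel increases in each variable. Replacing $w$ on $(1,2)$ by the indicator of $(1,1+\rho)$ therefore lowers $r_2$, while replacing it by the constant $\rho$ raises $r_2$. Both integrals are elementary:

$$r_2\ge2(4-\rho)^{2/3}-(3-2\rho)^{2/3}-5^{2/3}>0.089,$$
$$r_2\le2(1-\rho)4^{2/3}-5^{2/3}-[(1-\rho)^2-2\rho]\,3^{2/3}-2\rho(1-\rho)2^{2/3}-\rho^2<0.102 .$$

Then (8) gives $0.5888<C_0/J_0<0.6015$, which proves (10). ∎

The stated properties of $F$ follow by a diagonal argument. Given $\xi_n\to\xi\in[0,\infty]$, choose ${\rm Pe}_n\to\infty$ so fast that ${\rm Nu}\simeq{\rm Pe}_n^{1/2}F(\xi_n)$. Then apply Theorem 3 to this sequence, using $\lambda=\tilde\gamma^{-1/3}$ if $\xi=\infty$.

**Proof of Theorem 4.** Let $k\to\infty$ and put $z=\Psi_0/k$. By (4), $a\to1$ near the wall, uniformly for $\hat x$ bounded away from 0. Every sequence has a subsequence of one of the following four types.

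(i) *$z\to z_0\in(0,\infty)$.* Theorem 3 with $\lambda=1/k$ gives ${\rm Nu}\simeq k\,\mathcal G(z_0)$.

(ii) *$z\to\infty$.* Theorem 3 with $\lambda=(2\Psi_0k^2)^{-1/3}$ gives ${\rm Nu}\simeq kC_0(2z)^{1/3}$.

(iii) *$z\to0$ and $\Psi_0\to\infty$.* In the wall model of the flow, $v(0)=0$ implies

$$\|v\|^2\le\int_0^{1/4}sU\,ds\int_0^{1/4}v_s^2\,ds\le Cz\,E_x(v)\qquad\text{for }\hat x\ge\tfrac14 .$$

Hence $\|A\|\to0$, and $\mathcal N\simeq\|1\|^2=\Psi(\frac14)\simeq\Psi_0$. Theorem 1 gives ${\rm Nu}\simeq\Psi_0$.

(iv) *$\Psi_0\to\Psi_\infty<\infty$.* The weak form of (1) is

$$\int[\nabla T\cdot\nabla\phi+\psi(T_y\phi_x-T_x\phi_y)]=0$$

for all $\phi\in H^1$ that vanish on the two plates. The same expression with $\phi=1-y$ equals Nu.

The averaging that gave (19) shows that $\int|\nabla T|^2={\rm Nu}\le\Psi_0+2$. Also, $\psi\to\Psi_\infty$ boundedly at every interior point. So $T$ converges weakly in $H^1$ to the solution with the constant $\Psi_\infty$ in place of $\psi$, which is unique by the Lax-Milgram lemma. Nu converges with it.

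The limit problem describes a square Hall plate with $\sigma_{xx}=1$, $|\sigma_{xy}|=\Psi_\infty$ and ideal contacts on two opposite sides. The conductance of such a plate is $(\sigma_{xx}^2+\sigma_{xy}^2)^{1/2}$ [13]. Thus ${\rm Nu}\to\sqrt{1+\Psi_\infty^2}$.

The diagonal argument used for $F$, applied to cases (i)–(iii), gives the continuity of $\mathcal G$ and its two limits. With these, (13) holds along sequences of all four types. It therefore holds uniformly. ∎

## IV. Relevance to Turbulent Convection

The theorems concern prescribed flows, and applying them to convection requires modelling assumptions. As in Ref. [4], suppose that the velocity fluctuations carry no heat and that the viscous layer has the Blasius thickness ${\rm Pe}/\tilde\gamma=c_B({\rm Pr}/{\rm Pe})^{1/2}$. Then $\xi=c_B{\rm Pr}^{1/2}$, and at large Pe, Eqs. (12) and (13) give

$$\frac{\rm Nu}{{\rm Pe}^{1/2}}\simeq\begin{cases}F(\xi)&\text{for a wind with a plateau,}\\ \mathcal G(32\xi^2)/(4\xi)&\text{for a wind confined to a wall jet.}\end{cases}\tag{27}$$

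At large Pr, both expressions reduce to $C_0c_B^{-1/3}{\rm Pr}^{-1/6}$. The laminar scaling of Refs. [2, 4] is thus insensitive to the outer shape of the wind, and its coefficient is fixed by the wall shear.

At small Pr, the first expression tends to a constant, while the second behaves as $8c_B{\rm Pr}^{1/2}$. The laminar law ${\rm Nu}\sim{\rm Pe}^{1/2}$ used at small Pr in Ref. [2] therefore depends on the wind keeping its speed across the whole thermal layer. The maximum velocity and the shear rate alone cannot tell whether it does.

## V. Summary and Conclusions

For symmetric circulating flows with an arbitrary velocity profile, we have proved that Nu is given by Eq. (6), with the uniform error bound (7). Mirror symmetry makes the transfer operator positive, so that three integrals determine the law to within 1.6%. Moment bounds have been used before for the effective diffusivity [14], but they came from an expansion about small Pe. Ours come from successive passages along the walls.

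The law proves the $\tilde\gamma^{1/3}$ scaling of Ching and Pang and encloses its coefficient. It replaces their approximate crossover formula by the exact limit (12). It also shows that their exponential flows obey a different law, Eq. (13), which runs from pure conduction through ${\rm Nu}\simeq8{\rm Pe}^2/\tilde\gamma$ to the shear-dominated regime.

We do not expect the error exponent in (7) to be optimal, and we have not found a closed form for $C_0$. Tilted circulations and flows with corner rolls lie outside the class treated here.
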